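\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{problem}[lemma]{Problem}
\newtheorem*{claim}{Claim}
\newtheorem{letterclaim}{Claim}
\renewcommand{\theletterclaim}{\Alph{letterclaim}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\rips}{\mathcal{R}}
\newcommand{\shadow}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\supp}{supp}

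\begin{document}
\title{On higher shadows of Euclidean Rips complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Rips complex of a finite subset of $\RR^n$ can have homology in arbitrarily high degrees, already for $n=2$. We prove that nevertheless, for every $k$, it admits a map inducing isomorphisms on $\pi_0,\ldots,\pi_k$ to a complex whose dimension is bounded in terms of $n$ and $k$ alone. This is a substitute, in all dimensions and degrees, for the planar shadow theorem of Chambers, de Silva, Erickson and Ghrist. The bound is polynomial in either parameter when the other is fixed. As an application, for every $n$ there is a sphere with one cell attached which is not homotopy equivalent to any Rips complex in $\RR^n$. In the opposite direction, every finite $m$-dimensional complex is homotopy equivalent to a Rips complex in $\RR^3$ after $8(m+1)^2$ suspensions. Together these results show that in each fixed $\RR^n$, $n\geq3$, the number of suspensions needed for all $m$-complexes lies between two positive powers of $m$.
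\end{abstract}
\maketitle

\section{Introduction}
\label{sect:intro}

Rips complexes are the most common way of turning a point cloud into a topological space. Their definition uses only pairwise distances and makes no reference to the dimension of the space containing the points. This paper is about how much that dimension constrains the resulting homotopy type. Throughout, $\RR^n$ carries the Euclidean metric, and $|xy|$ is the distance from $x$ to $y$.

\begin{definition}[Rips complex]
For $X\subseteq\RR^n$, the faces of the simplicial complex $\rips(X)$ are the finite subsets of $X$ in which all distances are less than $1$. A space is \emph{realizable in $\RR^n$} if it is homotopy equivalent to $\rips(X)$ for some finite $X\subseteq\RR^n$.
\end{definition}

The classical tool for this problem is the \emph{shadow} $\shadow(X)\subseteq\RR^n$, the union of the convex hulls of the faces of $\rips(X)$, with its affine projection $\rips(X)\to\shadow(X)$. The following is due to Chambers, de Silva, Erickson and Ghrist (parts (a) and (c)) and to Adamaszek, Frick and Vakili (parts (b) and (d)).

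\begin{theorem}[\cite{CSEG,AFV}]
\label{thm:known}
For finite $X\subseteq\RR^n$ the projection $\rips(X)\to\shadow(X)$
\begin{itemize}
\item[(a)] is bijective on $\pi_0$ and $\pi_1$ if $n=2$,
\item[(b)] is surjective on $\pi_1$ if $n=3$,
\item[(c)] need not be surjective on $\pi_1$ if $n\geq4$.
\end{itemize}
Moreover,
\begin{itemize}
\item[(d)] every compact polyhedron in $\RR^n$ is realizable in $\RR^n$.
\end{itemize}
\end{theorem}

The converse of (d) is far from true, since every sphere is realizable in the plane \cite{CSEG}. For the same reason the projection cannot preserve higher homotopy groups. By (a), planar Rips complexes have free fundamental groups. There are also restrictions on the combinatorics of planar Rips complexes \cite{AFV,SK}, bounds on Betti numbers in terms of $|X|$ \cite{Goff}, and results on shadows at small scales \cite{KMM}. But we know of no published result which excludes a simply connected finite complex from being realizable in $\RR^n$, for any $n\geq2$; compare the questions in \cite{ABV}.

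Part (a) is useful because it maps a complex of unbounded dimension to one of bounded dimension while preserving the low homotopy groups. We take this property as a definition.

\begin{definition}[Higher shadow]
A map is a \emph{$k$-equivalence} if it is bijective on $\pi_i$ for $0\leq i\leq k$ and all basepoints. A \emph{$k$-shadow} of a complex $K$ is a finite CW-complex $S$ together with a $k$-equivalence $K\to S$. Let $D(n,k)\leq\infty$ be the least $D$ such that $\rips(X)$ has a $k$-shadow of dimension at most $D$ for every finite $X\subseteq\RR^n$.
\end{definition}

The direction of the map matters. Every complex \emph{receives} a $k$-equivalence from its $(k+1)$-skeleton, but $\RP^m$, for example, has no $1$-shadow of dimension less than $m$. Our main result is that $D(n,k)$ is always finite.

\begin{mainthm}
\label{thmI}
There are an absolute constant $C$, and constants $c(k)$ depending only on $k$, such that for all $n\geq1$ and $k\geq0$
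\begin{itemize}
\item[(a)] $D(n,k)\leq (k+2)^{Cn^2\log(n+1)}$,
\item[(b)] $D(n,k)\leq (n+1)^{c(k)}$.
\end{itemize}
\end{mainthm}

Both parameters are needed, as $D(n,k)\geq nk/20$ for $n\geq6$ and $k\geq2$ (Proposition~\ref{prop:lower}). Section~\ref{sect:topology} reduces the theorem to finding suitable open covers of small order. Part (a) is proved in Section~\ref{sect:parta}. We view the points of $\rips(X)$ as probability measures, so that the classical projection records the mean. In its place we use a bounded list of continuous statistics, built in Section~\ref{sect:geometry}, which determines the measure of every ball up to a small error. This argument applies to the clique complexes of all semialgebraic graphs (Theorem~\ref{thm:semialg}). Part (b) has an independent proof, given in Section~\ref{sect:partb}.

Theorem~\ref{thmI} says that topology in very high degrees, although present, cannot be linked to topology in low degrees. In Section~\ref{sect:obstructions} we deduce the following obstructions.

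\begin{mainthm}
\label{thmII}
Let $X\subseteq\RR^n$ be any subset, finite or not, and let $p$ be a prime.
\begin{itemize}
\item[(a)] Every Steenrod operation $H^k(\rips(X);\FF_p)\to H^l(\rips(X);\FF_p)$ with $l>D(n,k)$ is zero.
\item[(b)] Let $p$ be odd and $k\geq3$. There is a complex $S^k\cup e^{k+2p-2}$, depending only on $p$ and $k$, which is not a homotopy retract of $\rips(X)$ if $2p\geq(n+1)^{c(k)}$.
\end{itemize}
\end{mainthm}

Thus no Euclidean space realizes all spheres with one cell attached. The examples in (b) can be as highly connected as we like, and they have the cohomology ring of a wedge of two spheres. For fixed $k$, the least dimension in which they are realizable lies between a positive power of $p$ and, by Theorem~\ref{thm:known}(d), a linear function of $p$.

The obstruction disappears after many suspensions. In fact every obstruction does, already in dimension three, and the number of suspensions does not depend on the size of the complex.

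\begin{mainthm}
\label{thmIII}
If $K$ is a nonempty finite simplicial complex of dimension at most $m$ and $j\geq8(m+1)^2$, then the $j$-fold suspension $\Sigma^jK$ is realizable in $\RR^3$.
\end{mainthm}

For large $k$ it follows that every finite $(k-1)$-connected complex of dimension at most $k+\sqrt{k}/8$ is realizable in $\RR^3$ (Corollary~\ref{cor:window}). The closest earlier result we know is a theorem of Skwarski, see \cite{Barmak}: some iterated suspension of any finite complex is homotopy equivalent to the independence complex of a planar graph. There the number of suspensions grows with the number of crossings in a drawing, and hence with the size of the complex.

We prove Theorem~\ref{thmIII} in Section~\ref{sect:universal}, together with the next statement, which shows that it is optimal up to the value of the exponent.

\begin{mainthm}
\label{thmIV}
Let $n\geq3$ and $m\geq1$. Let $j(n,m)$ be the least $j\geq0$ such that $\Sigma^jK$ is realizable in $\RR^n$ for every nonempty finite complex $K$ of dimension at most $m$. Then
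$$(m/2)^{1/(Cn^2\log(n+1))}-3\ \leq\ j(n,m)\ \leq\ 8(m+1)^2.$$
\end{mainthm}

\begin{remark}
Nothing changes if one uses another scale or allows distances equal to the scale. For finite sets these conventions produce the same complexes after rescaling, and infinite sets enter our proofs only through their finite subsets.
\end{remark}

\section{Topological preliminaries}
\label{sect:topology}

We write $K^{(t)}$ for the $t$-skeleton of $K$. Until Section~\ref{sect:obstructions} the set $X$ is finite and nonempty.

\begin{notation}
For $v\in X$ and $A\subseteq X$ put
$$X^v=\{x\in X:|xv|<1\},\qquad X^A=\bigcap_{v\in A}X^v,\qquad X^\emptyset=X.$$
As in \cite{AAF}, we identify a point of $\rips(X)$ with the probability measure $\mu$ on $X$ given by its barycentric coordinates.
\end{notation}

Thus $\rips(X^v)$ is a cone with apex $v$, the point $\mu$ lies in the interior of the face $\supp\mu$, and
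\begin{equation}
\label{eq:full}
\mu(X^v)=1\qquad\text{for all } v\in\supp\mu.
\end{equation}

We use two standard tools. The \emph{Carrier Lemma} \cite[Lemma 10.1]{Bjorner} concerns an increasing assignment of $k$-connected subcomplexes $C(\rho)\subseteq K$ to the nonempty faces $\rho$ of a complex $L$. It gives a map $L^{(k+1)}\to K$ taking each $\rho$ into $C(\rho)$, and says that any two maps $L^{(k)}\to K$ with this property are homotopic. The \emph{Nerve Lemma} \cite[Theorem 10.6]{Bjorner} concerns a finite cover of $K$ by subcomplexes. If every nonempty intersection of $t$ members is $(k-t+1)$-connected, then $K$ is $k$-connected if and only if the nerve is. In particular, if the members and all their intersections are contractible, then so is $K$.

The next lemma is well known, see \cite{Meshulam,Kahle}. Its proof works for the clique complex of any graph, with closed neighbourhoods in place of the sets $Y^v$.

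\begin{lemma}
\label{lem:conic}
Let $k\geq-1$. If $Y$ is finite and $Y^A\neq\emptyset$ for every $A\subseteq Y$ with $|A|\leq2k+2$, then $\rips(Y)$ is $k$-connected.
\end{lemma}
\begin{proof}
For $k=-1$ this says that $Y\neq\emptyset$. For $k\geq0$ cover $\rips(Y)$ by the cones $\rips(Y^v)$. The intersection indexed by a $t$-element set $A$ is $\rips(Y^A)$. If $2\leq t\leq k+2$, then any $2k+2-t$ or fewer points of $Y^A$ have a common neighbour in $Y^A$. Since $2k+2-t\geq2(k-t+1)+2$, the intersection is $(k-t+1)$-connected by induction. The nerve contains all sets of size at most $k+2$, so it is $k$-connected.
\end{proof}

All our open covers are finite indexed families. The \emph{order} of a cover is the largest number of members with a common point, that is, the dimension of the nerve plus one. For a face $\tau$ of the nerve, $\bigcap\tau$ is the intersection of its members.

\begin{lemma}
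\label{lem:refine}
Let $Z$ be a metric space.
\begin{itemize}
\item[(a)] Let $\Phi$ be a continuous map from $Z$ to $\RR^M$ or to a finite complex of dimension at most $M$. Let $\cU$ be an open cover of $Z$ such that each point of $\Phi(Z)$ has a neighbourhood whose preimage lies in one member of $\cU$. Then $\cU$ has an open refinement of order at most $M+1$.
\item[(b)] Any $J\geq1$ open covers of $Z$ of order at most $m$ have a common open refinement of order at most $Jm$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For each $U\in\cU$ take the largest relatively open subset of $\Phi(Z)$ with preimage in $U$. These sets cover $\Phi(Z)$, which has covering dimension at most $M$. Refine them to a cover of order at most $M+1$ and pull back.

(b) Partitions of unity give a map to the product of the $J$ nerves, which has dimension at most $J(m-1)$. The preimages of the products of open vertex stars form a common refinement, and (a) applies to it.
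\end{proof}

Both parts of Theorem~\ref{thmI} come from the following criterion.

\begin{proposition}
\label{prop:criterion}
Let $K$ be a finite simplicial complex, $\cU$ an open cover of $K$ with nerve $T$, and $f\colon T^{(k+1)}\to K$ a map. Call a pair of nonempty faces $\sigma\in K$, $\tau\in T^{(k+1)}$ \emph{incident} if the interior of $\sigma$ meets $\bigcap\tau$. Suppose that each incident pair is assigned a $k$-connected subcomplex $C(\sigma,\tau)\subseteq K$ containing $\sigma$ and $f(\tau)$, and that $C(\sigma',\tau')\subseteq C(\sigma,\tau)$ whenever $\sigma'\subseteq\sigma$ and $\tau'\subseteq\tau$. Then $K$ has a $k$-shadow of dimension at most $\max(\dim T,k+1)$.
\end{proposition}
\begin{proof}
Take a subdivision $K'$ of $K$ so fine that the closed star of each vertex $u$ lies in some member $g(u)$ of $\cU$. Every face $\rho$ of $K'$ lies in $\bigcap g(\rho)$, so $g\colon K'\to T$ is simplicial. Let $\sigma(\rho)$ be the smallest face of $K$ containing $\rho$. The pair $\sigma(\rho),g(\rho)$ is incident. On the $k$-skeleton $L$ of $K'$, both the inclusion $L\to K$ and the map $fg$ are carried by $\rho\mapsto C(\sigma(\rho),g(\rho))$. Hence they are homotopic.

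After a homotopy we may assume that $f$ is cellular. Let $Q$ be the $(k+1)$-skeleton of its mapping cylinder. Then $Q$ contains $T^{(k+1)}$, and the projection $r\colon Q\to K$ is a $k$-equivalence extending $f$. Glue $T$ and $Q$ along $T^{(k+1)}$ to obtain a finite complex $S$ of the required dimension. Since $S^{(k+1)}=Q$, the inclusion $\iota\colon Q\to S$ is a $k$-equivalence too.

We check that $g\colon K\to T\subseteq S$ is a $k$-equivalence. Fix $i\leq k$ and a basepoint in $L$. Every class $\alpha\in\pi_i(K)$ is represented in $L$, and $g(L)\subseteq T^{(k+1)}$. So $r_*\iota_*^{-1}g_*\alpha$ is represented by the image of this representative under $fg$. By the first paragraph, $r_*\iota_*^{-1}g_*$ is a change of basepoint isomorphism. Therefore $g_*$ is bijective.
\end{proof}

\section{Some geometry of half-spaces}
\label{sect:geometry}

Let $\Delta(P)$ be the simplex of probability measures on a finite set $P\subseteq\RR^d$. A suitable sample of bounded size determines the measure of every half-space up to a small error. We need a summary with the same property which depends \emph{continuously} on the measure.

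\begin{proposition}
\label{prop:sketch}
Let $d\geq2$ and $0<\varepsilon\leq\frac12$. Let $P\subseteq\RR^d$ be finite and nonempty, and let $H$ be a finite set of linear functionals, none of which vanishes at a point of $P$. There is a continuous map $\Phi\colon\Delta(P)\to\RR^M$, with $M\leq\varepsilon^{-C_0d^2\log d}$ for an absolute constant $C_0$, such that
$$\Phi(\mu)=\Phi(\nu)\quad\Longrightarrow\quad|\mu(R)-\nu(R)|\leq s\varepsilon$$
whenever $R$ is a Boolean combination of $s$ sets of the form $\{x\in P:h(x)>0\}$, $h\in H$.
\end{proposition}

The point is that $M$ does not depend on $P$ or $H$. We will split a measure recursively so that each hyperplane avoids a fixed fraction of the mass at each step, as in the partition trees of Yao and Yao \cite{YY}. The splitting uses the radial isotropic position of Barthe \cite{Barthe} and Forster \cite{Forster}. The observation that in this position a fraction of order $1/d$ of the mass is far from any given hyperplane was used for point location by Kane, Lovett and Moran \cite{KLM}. We first recall the Barthe--Forster theorem, with a proof which gives continuity.

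\begin{lemma}
\label{lem:forster}
Let $Y\subseteq\RR^d$ be a finite set of more than $d$ vectors, any $d$ of which are linearly independent. To each $c\in(0,1)^Y$ with $\sum_yc_y=d$ one can assign an invertible matrix $A$, continuously in $c$, such that for every unit vector $g$
$$\sum_{y\in Y}c_y\Big\langle g,\frac{Ay}{\|Ay\|}\Big\rangle^2=1.$$
\end{lemma}
\begin{proof}
For $t\in\RR^Y$ let $S_t=\sum_ye^{t_y}yy^{\mathsf T}$. By the Cauchy--Binet formula,
$$\log\det S_t=\log\sum_{E\subseteq Y,\ |E|=d}\det(E)^2\,e^{\langle t,\mathbf 1_E\rangle},$$
and all coefficients $\det(E)^2$ are positive. The gradient of such a function is a moment map. It takes the linear space parallel to the affine hull of the exponents $\mathbf 1_E$ homeomorphically onto the relative interior of their convex hull \cite[Section 4.2]{Fulton}. Here that relative interior is exactly the set of vectors $c$ in the statement. So we can choose $t$, continuously in $c$, with
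$$c_y=\frac{\partial}{\partial t_y}\log\det S_t=e^{t_y}\,y^{\mathsf T}S_t^{-1}y.$$
For $A=S_t^{-1/2}$ we have $c_y=e^{t_y}\|Ay\|^2$, and the sum in the statement is $g^{\mathsf T}AS_tAg=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sketch}]
For each $x\in P$ choose a set $Y_x$ of $2d$ vectors so close to $x$ that every $h\in H$ has the sign of $h(x)$ on $Y_x$. Choose these sets disjoint and generic, so that their union $Y$ satisfies the hypothesis of Lemma~\ref{lem:forster}. For $\mu\in\Delta(P)$ and $y\in Y_x$ put
$$\tilde\mu(y)=\frac{\mu(x)}{2d},\qquad c_y=\Big(d-\frac14\Big)\tilde\mu(y)+\frac1{4|Y|}.$$
Then $0<c_y\leq\frac12$ and $\sum c_y=d$. Let $A(\mu)$ be the matrix given by the lemma, and write $y^*=A(\mu)y/\|A(\mu)y\|$. For every unit vector $g$ we get
\begin{equation}
\label{eq:spread}
\sum_{y\in Y}\tilde\mu(y)\langle g,y^*\rangle^2\geq\frac3{4d}.
\end{equation}

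Let $\gamma=1/(2\sqrt d)$. By the usual volume estimate, the unit sphere is covered by $B\leq(1+12\sqrt d)^d$ open balls of radius $\gamma/3$. Fix a subordinate partition of unity $\psi_1,\ldots,\psi_B$.

For a nonzero measure $\mu$ on $P$ of total mass $|\mu|$, set $A(\mu)=A(\mu/|\mu|)$, and define the \emph{children} of $\mu$ by
$$\mu_i(x)=\frac{\mu(x)}{2d}\sum_{y\in Y_x}\psi_i(y^*),\qquad i=1,\ldots,B.$$
They add up to $\mu$. Both $\mu_i$ and $|\mu|A(\mu)$ are continuous in $\mu$, and they extend continuously by zero to $\mu=0$, because $A$ is bounded on the compact set $\Delta(P)$.

Say that the index $i$ is \emph{decided} for a matrix $A$ and a functional $h$ if $z\mapsto h(A^{-1}z)$ is everywhere positive or everywhere negative on $\{\psi_i>0\}$.

\begin{claim}
Let $\mu\neq0$ and $h\in H$. If $i$ is decided for $A(\mu)$ and $h$, then $h$ has the corresponding sign on all of $\supp\mu_i$. The children with decided indices have total mass at least $|\mu|/(2d)$.
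\end{claim}
\begin{proof}
If $\mu_i(x)>0$, then $\psi_i(y^*)>0$ for some $y\in Y_x$. The numbers $h(x)$, $h(y)$ and $h(A(\mu)^{-1}y^*)$ have the same sign, which proves the first part.

For the second part assume $|\mu|=1$. The functional $h\circ A(\mu)^{-1}$ is a positive multiple of $\langle g,\cdot\rangle$ for some unit vector $g$. By \eqref{eq:spread}, the vectors $y$ with $|\langle g,y^*\rangle|\geq\gamma$ have $\tilde\mu$-mass at least $3/(4d)-\gamma^2=1/(2d)$. Each set $\{\psi_i>0\}$ has diameter less than $\gamma$. So for such a vector $y$, every $i$ with $\psi_i(y^*)>0$ is decided.
\end{proof}

Let $\ell=\lceil2d\log(1/\varepsilon)\rceil$. Taking children repeatedly gives a measure $\mu_\omega$ for each word $\omega$ of length at most $\ell$ in the letters $1,\ldots,B$. Define
$$\Phi(\mu)=\big(\,|\mu_\omega|,\ |\mu_\omega|A(\mu_\omega)\,\big)_\omega.$$
This map is continuous and has at most $(\ell+1)B^\ell(d^2+1)\leq\varepsilon^{-C_0d^2\log d}$ coordinates.

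Suppose $\Phi(\mu)=\Phi(\nu)$. Then $\mu_\omega$ and $\nu_\omega$ always have the same mass, and the same matrix when that mass is positive. Call a word of length $\ell$ and positive mass \emph{settled} for $h$ if it has an initial segment $\omega i$ with $i$ decided for $A(\mu_\omega)$ and $h$. By the claim, the unsettled words have total mass at most $(1-\frac1{2d})^\ell\leq\varepsilon$. If $\omega$ is settled, then $h$ has one and the same sign on $\supp\mu_\omega$ and $\supp\nu_\omega$.

If $\omega$ is settled for all $s$ functionals defining $R$, it follows that $\mu_\omega(R)=\nu_\omega(R)$. The other words of length $\ell$ have total mass at most $s\varepsilon$, and each satisfies $|\mu_\omega(R)-\nu_\omega(R)|\leq|\mu_\omega|$. Summing over the words of length $\ell$ finishes the proof.
\end{proof}

\section{Nearby measures and Theorem~\ref{thmI}(a)}
\label{sect:parta}

Measures which nearly agree on all unit balls lie in a common highly connected subcomplex. With Proposition~\ref{prop:sketch}, this gives the cover we need.

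\begin{proof}[Proof of Theorem~\ref{thmI}(a)]
Let $K=\rips(X)$, $d=n+2$ and $\varepsilon=1/(8k+8)$. Identify $x\in X$ with $\hat x=(1,x,\|x\|^2)\in\RR^d$. For $r<1$ sufficiently close to $1$, the number $r^2-|vx|^2$ is positive for $x\in X^v$ and negative for $x\in X\setminus X^v$. For fixed $v$ it is a linear function of $\hat x$. Proposition~\ref{prop:sketch} therefore gives a continuous map $\Phi\colon K\to\RR^M$ such that two measures in the same fibre differ by at most $\varepsilon$ on every set $X^v$.

For $z\in\Phi(K)$ choose $\mu_z\in\Phi^{-1}(z)$. The set
$$\{\mu\in K:\ |\mu(X^v)-\mu_z(X^v)|<2\varepsilon\text{ for all }v\in X\}$$
is open and contains $\Phi^{-1}(z)$. Since $K$ is compact, it contains the preimage of a neighbourhood of $z$, and finitely many of these neighbourhoods cover $\Phi(K)$. By Lemma~\ref{lem:refine}(a) there is an open cover $\cU$ of $K$, of order at most $M+1$, such that
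\begin{equation}
\label{eq:close}
|\mu(X^v)-\nu(X^v)|<4\varepsilon=\frac1{2k+2}\qquad\text{for all }\mu,\nu\in U\in\cU\text{ and }v\in X.
\end{equation}

Let $T$ be the nerve of $\cU$. For a nonempty face $\tau\in T$ put
$$Y_\tau=\bigcup_{U\in\tau}\ \bigcup_{\mu\in U}\supp\mu,$$
and choose $\nu\in\bigcap\tau$. Each $v\in Y_\tau$ is in the support of a measure which shares a member of $\cU$ with $\nu$. By \eqref{eq:full} and \eqref{eq:close}, $\nu(X\setminus X^v)<1/(2k+2)$. Hence $\nu(X^A)>0$ for every $A\subseteq Y_\tau$ with $|A|\leq2k+2$. As $\supp\nu\subseteq Y_\tau$, Lemma~\ref{lem:conic} shows that $\rips(Y_\tau)$ is $k$-connected.

The sets $Y_\tau$ increase with $\tau$, so the Carrier Lemma gives $f\colon T^{(k+1)}\to K$ with $f(\tau)\subseteq\rips(Y_\tau)$. If $\sigma$ and $\tau$ are incident, then $\sigma\subseteq Y_\tau$. Thus Proposition~\ref{prop:criterion} applies with $C(\sigma,\tau)=\rips(Y_\tau)$. It gives a $k$-shadow of dimension at most $\max(M,k+1)$, and the stated bound follows from $8k+8\leq(k+2)^3$.
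\end{proof}

The same proof covers many other proximity complexes, such as weighted Rips complexes and Rips complexes for the $\ell_1$ metric or in hyperbolic space.

\begin{theorem}
\label{thm:semialg}
Let $G$ be a graph on a finite set $X\subseteq\RR^n$ in which the adjacency of distinct vertices $v,x$ is determined by the signs of $s$ polynomials $f_i(v,x)$ of degree at most $t$. Then, for every $k\geq0$, the clique complex of $G$ has a $k$-shadow of dimension at most $(k+2)^{c}$, where $c$ depends only on $n$, $s$ and $t$.
\end{theorem}
\begin{proof}
Let $X^v$ be the closed neighbourhood of $v$, and let $\hat x$ list the monomials in $x$ of degree at most $\max(t,2)$. The set $X^v$ is a Boolean combination of the $2s+1$ sets given by $\pm f_i(v,x)>0$ and $|vx|^2>0$. After subtracting a small constant, each of these is the positive set of a linear function of $\hat x$ with no zeros on $X$. Now repeat the preceding proof with $\varepsilon$ divided by $2s+1$ in the application of Proposition~\ref{prop:sketch}.
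\end{proof}

\section{Local fillings and Theorem~\ref{thmI}(b)}
\label{sect:partb}

The number $B$ in Section~\ref{sect:geometry} is at least exponential in $n$. To obtain a polynomial bound we build the map $f$ one skeleton at a time, refining the cover as we go. This follows the pattern of Lefschetz's extension of partial realizations \cite{Lefschetz}, and the work lies in controlling the order of the covers. Covers of small order on spaces of measures also appear in learning theory. In particular, one round of the construction in Lemma~\ref{lem:fill} is close to the bound on list replicability by sign-rank in \cite{BHHLT}; see also \cite{FHV}.

Let $K=\rips(X)$ with $X\subseteq\RR^n$. For a nonempty face $\sigma$ and a subcomplex $Q$ of $K$ define
$$L(\sigma)=\bigcup_{v\in\sigma}\rips(X^v),\qquad O(Q)=\{\mu\in K:\ \mu(X^A)>0\text{ for all faces }A\text{ of }Q\}.$$
The complex $L(\sigma)$ contains $\sigma$ and increases with $\sigma$. It is contractible by the Nerve Lemma, since $\rips(X^A)$ is a cone for each nonempty $A\subseteq\sigma$. The set $O(Q)$ is open, and it consists of those $\mu$ for which $Q\subseteq L(\supp\mu)$. So for $\mu\in O(Q)$ we can contract $Q$ inside $L(\supp\mu)$. We now make this contraction locally independent of $\mu$.

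\begin{lemma}
\label{lem:fill}
Let $Q\subseteq K$ be a subcomplex with at most $s$ vertices. Then $O(Q)$ has an open cover of order at most $(2^s(n+2)+1)^{2^s}$ with the following property. For each member $V$ there is a nonempty subcomplex $Q_V\supseteq Q$ of $K$, with at most $s+2^s$ vertices, such that $V\subseteq O(Q_V)$ and the inclusion $Q\to Q_V$ is null-homotopic.
\end{lemma}
\begin{proof}
We process the faces of $Q$, including the empty one, in order of nondecreasing size. At each stage we have an open cover of $O(Q)$, and each member $V$ comes with a vertex $w_A\in X$ for every face $A$ processed so far. For any face $A$ of $Q$ let $B_A$ consist of $A$ and the vertices $w_{A'}$, $A'\subseteq A$, chosen so far for $V$. We maintain the condition
\begin{equation}
\label{eq:invariant}
\mu(X^{B_A})>0\qquad\text{for all }\mu\in V\text{ and all faces }A\text{ of }Q.
\end{equation}
Initially the only member is $O(Q)$, and \eqref{eq:invariant} holds by definition.

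Let $A_0$ be the next face and $V$ a member of the current cover. For $w\in X^{B_{A_0}}$ put
$$V_w=\Big\{\mu\in V:\ \sum_{x\in X^{B_A}}\mu(x)\,(1-|wx|^2)>0\ \text{ for all faces }A\text{ of }Q\Big\}.$$
These open sets cover $V$. Indeed, given $\mu\in V$, by \eqref{eq:invariant} we can pick $w\in\supp\mu\cap X^{B_{A_0}}$. Then $|wx|<1$ for all $x\in\supp\mu$, and all the sums are positive, again by \eqref{eq:invariant}.

Each $V_w$ is defined by strict linear inequalities in the moments
$$\sum_{x\in X^{B_A}}\mu(x)\,(1,x,\|x\|^2)\in\RR^{n+2},$$
which have at most $2^s(n+2)$ coordinates in total. By Lemma~\ref{lem:refine}(a) the cover $\{V_w\}$ has an open refinement of order at most $2^s(n+2)+1$. Replace $V$ by the members of this refinement. For each of them choose a set $V_w$ containing it, and put $w_{A_0}=w$. A positive sum has a positive term, so $\mu(X^{B_A}\cap X^w)>0$ for $\mu\in V_w$. This preserves \eqref{eq:invariant}.

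After at most $2^s$ rounds all faces are processed and the cover has the stated order. For a member $V$ let $Q_V=\bigcup_A\rips(B_A)$. By \eqref{eq:invariant}, $V\subseteq O(Q_V)$. The vertex $w_A$ was chosen last in $B_A$, at distance less than $1$ from all the other elements, so $\rips(B_A)$ is a cone. These cones increase with $A$, and they carry both the inclusion of $Q$ and the constant map to $w_\emptyset$. By the Carrier Lemma the two maps are homotopic in $Q_V$.
\end{proof}

\begin{proposition}
\label{prop:skeleta}
For each $t\geq0$ there are constants $a_t,s_t$, depending only on $t$, with the following property. There are an open cover $\cU_t$ of $K$ of order at most $(n+1)^{a_t}$, with nerve $T_t$, and a map $f_t\colon T_t^{(t)}\to K$, such that every nonempty face $\tau\in T_t^{(t)}$ satisfies
$$f_t(\tau)\subseteq Q_\tau\qquad\text{and}\qquad\bigcap\tau\subseteq O(Q_\tau)$$
for some subcomplex $Q_\tau\subseteq K$ with at most $s_t$ vertices.
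\end{proposition}
\begin{proof}
For $t=0$ apply Lemma~\ref{lem:fill} to the complex with no vertices, and send each member $V$ to the vertex of $Q_V$.

Assume the statement for $t$, and let $m$ be the order of $\cU_t$. A partition of unity gives a map $K\to T_t$. For each nonempty $\tau\in T_t$, let $G_\tau$ be the preimage of the open star of the barycentre of $\tau$ in the barycentric subdivision. The sets $G_\tau$ form an open cover of order at most $m$. We have $G_\tau\subseteq\bigcap\tau$, and $G_\tau$ can meet $G_{\tau'}$ only if one of $\tau,\tau'$ contains the other.

For a $(t+1)$-dimensional face $\rho\in T_t$ let $Q^\rho$ be the union of the complexes $Q_{\rho'}$ over the facets $\rho'$ of $\rho$. It has at most $s=(t+2)s_t$ vertices, it contains $f_t(\partial\rho)$, and $\bigcap\rho\subseteq O(Q^\rho)$. Let $\cV_\rho$ be the cover of $O(Q^\rho)$ from Lemma~\ref{lem:fill}. It covers $G_\tau$ whenever $\rho\subseteq\tau$.

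Each $\tau$ has at most $m^{t+2}$ such faces $\rho$. Use Lemma~\ref{lem:refine}(b) to choose an open cover of $G_\tau$ refining all the corresponding $\cV_\rho$; if there are none, use $\{G_\tau\}$. Let $\cU_{t+1}$ be the disjoint union of these covers. Its order is at most
$$m\cdot m^{t+2}\cdot(2^s(n+2)+1)^{2^s}\leq(n+1)^{a_{t+1}}$$
for a suitable $a_{t+1}$. For $W\in\cU_{t+1}$ let $\tau(W)$ be the face from which it arose, and choose a vertex $\pi(W)$ of $\tau(W)$. Since $W\subseteq\pi(W)$, this defines a simplicial map $\pi\colon T_{t+1}\to T_t$.

Let $\theta\in T_{t+1}^{(t+1)}$. If $\dim\pi(\theta)\leq t$, put $f_{t+1}=f_t\pi$ on $\theta$ and $Q_\theta=Q_{\pi(\theta)}$. Otherwise $\pi$ maps $\theta$ isomorphically onto a $(t+1)$-face $\rho$, and $f_{t+1}$ is already defined on $\partial\theta$, with values in $Q^\rho$. The faces $\tau(W)$, $W\in\theta$, form a chain. If $\tau(W_0)$ is the largest, then $\rho\subseteq\tau(W_0)$, so $W_0$ lies in some $V\in\cV_\rho$. Let $Q_\theta$ be the complex which Lemma~\ref{lem:fill} attaches to $V$. The inclusion $Q^\rho\to Q_\theta$ is null-homotopic, so $f_{t+1}$ extends over $\theta$ with values in $Q_\theta$. Finally $\bigcap\theta\subseteq W_0\subseteq V\subseteq O(Q_\theta)$, and we can take $s_{t+1}=s+2^s$.
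\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmI}(b)]
Take $t=k+1$ in Proposition~\ref{prop:skeleta}. If $\sigma$ and $\tau$ are incident, then some $\mu\in O(Q_\tau)$ has support $\sigma$, so $f_{k+1}(\tau)\subseteq Q_\tau\subseteq L(\sigma)$. Proposition~\ref{prop:criterion} applies with $C(\sigma,\tau)=L(\sigma)$, and gives a $k$-shadow of dimension at most $\max((n+1)^{a_{k+1}},k+1)$.
\end{proof}

\section{Obstructions}
\label{sect:obstructions}

\begin{proof}[Proof of Theorem~\ref{thmII}]
(a) Let $\theta$ be the operation and $x\in H^k(\rips(X);\FF_p)$. Suppose first that $X$ is finite, and let $g\colon\rips(X)\to S$ be a $k$-shadow of dimension at most $D(n,k)$. On each component, $g$ induces a homotopy equivalence of $k$-th Postnikov sections. The map from a complex to its $k$-th Postnikov section is an isomorphism on $H^k$, so $x=g^*y$ for some $y\in H^k(S;\FF_p)$. As $H^l(S;\FF_p)=0$, we get $\theta x=g^*\theta y=0$.

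For arbitrary $X$, every cycle lies in $\rips(X')$ for some finite $X'\subseteq X$. Hence $\theta x$ vanishes on all cycles. With field coefficients this means $\theta x=0$.

(b) For every odd prime $p$ there is a map $\alpha_1\colon S^{2p}\to S^3$ on whose mapping cone the reduced power $P^1\colon H^3\to H^{2p+1}$ is nonzero \cite[Section 4.L]{Hatcher}. Suspending the cone $k-3$ times gives a complex $S^k\cup e^{k+2p-2}$ with $P^1\neq0$ on $H^k$. If it is a homotopy retract of $\rips(X)$, then $P^1\neq0$ on $H^k(\rips(X);\FF_p)$. By (a) and Theorem~\ref{thmI}(b),
$$2p<k+2p-2\leq D(n,k)\leq(n+1)^{c(k)}.$$
This contradicts the assumption on $p$.
\end{proof}

\begin{remark}
Part (a) also excludes infinite complexes from all dimensions at once. No subset of any $\RR^n$ has a Rips complex homotopy equivalent to $\Sigma^j\RP^\infty$, or to $K(\ZZ,k)$ with $k\geq2$. In these spaces a single mod $2$ class has nonzero iterated Steenrod squares in arbitrarily high degrees.
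\end{remark}

\section{Stable universality}
\label{sect:universal}

All point sets in this section consist of two tiny clusters at distance close to $1$. Clustered configurations were used in \cite{CSEG,Goff}. We need the following form of this device.

\begin{lemma}
\label{lem:clusters}
Let the vertex set of a finite graph $G$ be the disjoint union of two cliques $A$ and $B$. Suppose each vertex $v$ is given a number $\alpha_v$ and a vector $x_v\in\RR^{n-1}$ such that, for $a\in A$ and $b\in B$,
$$F(a,b)=\alpha_a+\alpha_b+\langle x_a,x_b\rangle$$
is positive if $a,b$ are adjacent and negative otherwise. Then the clique complex of $G$ is isomorphic to $\rips(X)$ for some $X\subseteq\RR^n$.
\end{lemma}
\begin{proof}
Put $\beta_v=\alpha_v+\frac12\|x_v\|^2$. Place $a\in A$ at $(\varepsilon x_a,\varepsilon^2\beta_a)$ and $b\in B$ at $(\varepsilon x_b,1-\varepsilon^2\beta_b)$. Their squared distance is $1-2\varepsilon^2F(a,b)+O(\varepsilon^4)$, and each cluster has diameter $O(\varepsilon)$. So any sufficiently small $\varepsilon$ works. All inequalities are strict, so a small perturbation makes the points distinct.
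\end{proof}

The next lemma will identify the homotopy type.

\begin{lemma}
\label{lem:join}
Let $Z$ be a finite simplicial complex with vertex set $V\sqcup W$ in which $V$ is a face. For $\sigma\subseteq V$ let $\Lambda(\sigma)=\{\tau\subseteq W:\sigma\cup\tau\in Z\}$. Let $K$ be a simplicial complex on $V$. Suppose that $\Lambda(\sigma)$ is contractible for $\sigma\notin K$, and that the inclusion $\Lambda(\sigma)\to\Lambda(\emptyset)$ is a homotopy equivalence for $\sigma\in K$. Then $Z$ is homotopy equivalent to the join $K*\Lambda(\emptyset)$.
\end{lemma}
\begin{proof}
Let $Z'=\bigcup_{\sigma\in K}\sigma*\Lambda(\sigma)$. We obtain $Z$ from $Z'$ by attaching $\sigma*\Lambda(\sigma)$ along $\partial\sigma*\Lambda(\sigma)$ for all $\sigma\notin K$, in order of size. Both joins are contractible, so $Z\simeq Z'$.

Similarly, $Z'$ and $K*\Lambda(\emptyset)$ are built from $\Lambda(\emptyset)$ by attaching, for each nonempty $\sigma\in K$, the joins of the pair $(\sigma,\partial\sigma)$ with $\Lambda(\sigma)$ and with $\Lambda(\emptyset)$, respectively. By induction and the gluing lemma for homotopy equivalences, the inclusion $Z'\to K*\Lambda(\emptyset)$ is a homotopy equivalence.
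\end{proof}

We will make $\Lambda(\sigma)$ test whether $\sigma$ is a face of $K$. The test is a system of inequalities on a planar grid, modelled on the problem \emph{Grid Tiling with $\leq$} of Marx and Sidiropoulos \cite{MS}. Each grid point costs at most one suspension, however many values it can hold.

\begin{proof}[Proof of Theorem~\ref{thmIII}]
After barycentric subdivision, $K$ is a flag complex with vertex set $V=V_0\sqcup\cdots\sqcup V_m$ and no edges inside any $V_i$. Name the vertices in $V_i$ by the \emph{labels} $1,\ldots,|V_i|$. The additional label $0$ names no vertex.

For $0\leq i\leq m$ let $\Gamma_i$ be the boundary of the square $[2i,2i+2m+2]^2$, oriented counterclockwise. The sides of these loops lie on distinct lines with even coordinates. Any two loops cross at two points, neither of them a corner, and no three loops meet.

Call the integer points of the loops \emph{sites}. Two sites are at distance $1$ only if they are consecutive on a loop. The corner $z_i=(2i,2i)$ is the \emph{input} of $\Gamma_i$, and all other sites are \emph{ordinary}. There are at most $8(m+1)^2$ ordinary sites. Add further integer points, far from the loops and from each other, to make the number of ordinary sites exactly $j$.

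A \emph{state} of a site $z$ is a choice of a label $u_i\in\{0,\ldots,|V_i|\}$ for each loop $\Gamma_i$ through $z$, subject to two rules. At an input the label is nonzero. At a crossing, if both labels are nonzero, they name the ends of an edge of $K$. Each added site has one, empty, state. We identify the states of the inputs with the elements of $V$.

Define a graph $G$ as follows. Its vertices are the states of all the sites, together with one \emph{guard} $s_z$ for each ordinary site $z$. All pairs of vertices are adjacent, except:
\begin{itemize}
\item[(i)] the guard $s_z$ and any state of $z$;
\item[(ii)] a state of $z$ with label $u_i$ and a state of $z'$ with label $u_i'$, where $z'$ follows $z$ on $\Gamma_i$ and $u_i>u_i'$.
\end{itemize}
Let $Z$ be the clique complex of $G$.

\begin{letterclaim}
$Z$ is isomorphic to the Rips complex of a finite subset of $\RR^3$.
\end{letterclaim}
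\begin{proof}
Call a site even or odd according to the sum of its coordinates. Let $A$ consist of the states of even sites and the guards of odd sites, and let $B$ consist of the remaining vertices. Both are cliques.

For a site $z\in\Gamma_i$ let $e,e'$ be the unit directions in which $\Gamma_i$ enters and leaves $z$. Put $t_i(z)=e$ if $e=e'$, and $t_i(z)=e+e'$ at a corner. Then $\langle t_i(z),e\rangle=\langle t_i(z),e'\rangle=1$, and at a crossing $t_i(z)$ is orthogonal to the other loop. For a small $\delta>0$, give a state of $z$ the position $P=z+\delta\sum_iu_it_i(z)\in\RR^2$ and the weight $\gamma=0$. Give $s_z$ the position $P=z$ and the weight $\gamma=\frac12$. The function
$$F(a,b)=\|P(a)-P(b)\|^2-1+\delta+\gamma(a)+\gamma(b)$$
has the form required in Lemma~\ref{lem:clusters}, with $x_a=P(a)$ and $x_b=-2P(b)$. We check its signs for small $\delta$.
\begin{itemize}
\item For states of sites $z$ and $z'$, where $z'$ follows $z$ on $\Gamma_i$, we have $F=\delta\,(2(u_i'-u_i)+1)+O(\delta^2)$. This is positive if $u_i\leq u_i'$ and negative otherwise.
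\item Any other two states in $A\times B$ belong to sites at distance at least $\sqrt5$, so $F>0$.
\item A guard and a state in opposite cliques belong to sites of equal parity. If the sites coincide, then $F=-\frac12+O(\delta)$. Otherwise they are at distance at least $\sqrt2$, and $F>0$.
\item Two guards belong to distinct sites, so $F>0$.
\end{itemize}
The claim now follows from Lemma~\ref{lem:clusters}.
\end{proof}

The set $V$ is a face of $Z$. Define $\Lambda(\sigma)$ for $\sigma\subseteq V$ as in Lemma~\ref{lem:join}. It is an induced subcomplex of $\Lambda(\emptyset)$ containing all the guards.

For any induced subcomplex $\Lambda\subseteq\Lambda(\emptyset)$ containing all the guards, call a face \emph{complete} if it contains a state of every ordinary site. Let $\Lambda^0$ be the subcomplex of incomplete faces. It is the union, over the ordinary sites $z$, of the subcomplexes with no state of $z$. Each of these, and each of their intersections, is a cone with a guard as apex. By the Nerve Lemma,
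\begin{equation}
\label{eq:incomplete}
\Lambda^0\text{ is contractible.}
\end{equation}

\begin{letterclaim}
\label{claim:nonface}
If $\sigma$ meets $V_i$ and $\Lambda(\sigma)$ has a complete face, then $\sigma\cap V_i$ is a single vertex, and its label is the label $u_i$ of every state of that face on $\Gamma_i$. If $\sigma\notin K$, then $\Lambda(\sigma)$ is contractible.
\end{letterclaim}
\begin{proof}
From the complete face select, in any way, one state of each ordinary site. By (ii), the labels $u_i$ do not decrease as we travel around $\Gamma_i$ from $z_i$ back to $z_i$. The first is at least the largest label in $\sigma\cap V_i$, and the last is at most the smallest. Hence all these labels are equal, which proves the first statement.

Any two loops cross. So if a complete face exists, the rule at crossings shows that any two vertices of $\sigma$ span an edge of $K$, and $\sigma\in K$ because $K$ is flag. Thus $\Lambda(\sigma)=\Lambda(\sigma)^0$ for $\sigma\notin K$, and \eqref{eq:incomplete} applies.
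\end{proof}

\begin{letterclaim}
$\Lambda(\emptyset)\simeq S^{j-1}$, and for $\sigma\in K$ the inclusion $\Lambda(\sigma)\to\Lambda(\emptyset)$ is a homotopy equivalence.
\end{letterclaim}
\begin{proof}
Let $\sigma\in K$, possibly empty. Let $\lambda_i$ be the label of the vertex in $\sigma\cap V_i$, or $0$ if there is none. Each ordinary site has a state with $u_i=\lambda_i$ for all loops through it. These $j$ states are pairwise adjacent and lie in $\Lambda(\sigma)$. With the guards they span the boundary $E(\sigma)\cong S^{j-1}$ of a crosspolytope. We show that the inclusion $E(\sigma)\to\Lambda(\sigma)$ is a homotopy equivalence.

First delete from $\Lambda(\sigma)$ all states with $u_i\neq\lambda_i$ for some $i$ such that $\lambda_i\neq0$, and call the result $\Lambda'$. By Claim~\ref{claim:nonface}, $\Lambda'$ contains all complete faces of $\Lambda(\sigma)$. So $\Lambda(\sigma)$ is obtained from $\Lambda'$ by attaching $\Lambda(\sigma)^0$ along $(\Lambda')^0$. By \eqref{eq:incomplete}, the inclusion $\Lambda'\to\Lambda(\sigma)$ is a homotopy equivalence.

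Next, for each $i$ with $\lambda_i=0$, visit the ordinary sites of $\Gamma_i$ in order, starting after $z_i$. At each site delete, one by one, the remaining states $a$ with $u_i>0$. Changing the label $u_i$ of such a state to $0$ gives a state $a_0$ which is still present and is adjacent to $a$. No remaining vertex is excluded from adjacency with $a_0$ by rule (ii) along $\Gamma_i$. Indeed, the preceding site is the input or has only states with $u_i=0$ left, and all labels at the following site are at least $0$. The other rules treat $a$ and $a_0$ alike. So the link of $a$ is a cone with apex $a_0$, and deleting $a$ is a homotopy equivalence. At the end only $E(\sigma)$ remains.

Finally, let $E$ be the join of the $j$ two-point sets $\{z,s_z\}$. Sending each state to its site and fixing the guards defines a simplicial map $\Lambda(\emptyset)\to E$. It is an isomorphism on $E(\sigma)$, so it is a homotopy equivalence on $\Lambda(\sigma)$ for every $\sigma\in K$, including $\sigma=\emptyset$. The claim follows.
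\end{proof}

By Lemma~\ref{lem:join} we conclude that $Z\simeq K*S^{j-1}=\Sigma^jK$.
\end{proof}

\begin{corollary}
\label{cor:window}
Let $w\geq2$ and $k\geq64w^2$ be integers. Every finite $(k-1)$-connected complex of dimension at most $k+w$ is realizable in $\RR^3$.
\end{corollary}
\begin{proof}
The group $H_{k+w}$ of such a complex is free. So, up to homotopy, the complex has one vertex and finitely many other cells, of dimensions $k,\ldots,k+w$ \cite[Proposition 4C.1]{Hatcher}. If $K$ is $(w-1)$-connected, the Freudenthal theorem shows that $\pi_i(K)\to\pi_{i+k-w}(\Sigma^{k-w}K)$ is onto for $i\leq2w-1$. We can therefore desuspend the attaching maps one at a time. This shows that the complex is homotopy equivalent to $\Sigma^{k-w}K$, where $K$ has one vertex and finitely many cells of dimensions $w,\ldots,2w$. We may replace $K$ by a finite simplicial complex of dimension at most $2w$. Since $k-w\geq8(2w+1)^2$, Theorem~\ref{thmIII} applies.
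\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmIV}]
The upper bound is Theorem~\ref{thmIII}. For the lower bound let $j=j(n,m)$, and choose $t$ with $2^t\leq m<2^{t+1}$. An iterated Steenrod square takes the generator $x\in H^1(\RP^m;\FF_2)$ to $x^{2^t}\neq0$. On $\Sigma^j\RP^m$ it gives a nonzero operation from degree $j+1$ to degree $j+2^t$. This space is realizable in $\RR^n$, so Theorems~\ref{thmII}(a) and \ref{thmI}(a) give
$$m/2<j+2^t\leq D(n,j+1)\leq(j+3)^{Cn^2\log(n+1)},$$
as required.
\end{proof}

We finish with the lower bound announced after Theorem~\ref{thmI}. For a nonempty finite complex $K$, form a graph from two cliques, one on the vertices of $K$ and one on its facets, by joining each vertex to the facets containing it. Its clique complex $Z(K)$ is homotopy equivalent to $\Sigma K$ by a result of Nagel and Reiner \cite{NR}; see also \cite[Theorem 3.7]{Barmak}.

\begin{proposition}
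\label{prop:lower}
For $n\geq6$ and $k\geq2$ we have $D(n,k)\geq nk/20$.
\end{proposition}
\begin{proof}
Let $r\geq1$ be the largest power of $2$ with $2r+4\leq n$, and let $s=\lfloor(k+1)/3\rfloor$. Triangulate $\RP^r$, and let $Z$ be the join of $s$ copies of $Z(\RP^r)$. Then $Z\simeq\Sigma^{2s-1}(\RP^r)^{\wedge s}$.

Number the vertices of the $s$ triangulations by consecutive integers, one copy after another. The non-neighbours of a facet $b$ are the vertices of its own copy which lie outside $b$. They form at most $r+2$ intervals. So there is a monic polynomial $q_b$ of degree $2r+4$ which is negative at these vertices and positive at all others. The function $F(a,b)=q_b(a)$ has the form required in Lemma~\ref{lem:clusters}, with $x_a=(a,a^2,\ldots,a^{2r+3})$. Hence $Z$ is realizable in $\RR^{2r+4}$, and so in $\RR^n$.

Let $y\in H^s((\RP^r)^{\wedge s};\FF_2)$ be the product of the generators. An iterated Steenrod square takes $y$ to $y^r\neq0$. On $Z$ it gives a nonzero operation from degree $3s-1\leq k$ to degree $(r+2)s-1$. Since $D(n,k)$ is nondecreasing in $k$, Theorem~\ref{thmII}(a) gives $D(n,k)\geq(r+1)s$. It remains to note that $r+1>n/4$ and $s\geq k/5$.
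\end{proof}

\begin{remark}
Theorem~\ref{thmI} does not survive small distortions of the metric, so it cannot follow from packing estimates alone. Place the two cliques of $Z(K)$ at distinct points of the line, close to $0$ and to $1$, respectively. Redefine each distance between the cliques to be $1-\eta$ or $1+\eta$, according to adjacency. For sufficiently small $\eta$ this is a metric, and its distortion is as close to $1$ as we wish. Its Rips complex is $Z(K)\simeq\Sigma K$. For $K=\RP^m$, every $2$-shadow of this complex has dimension greater than $m/2$.
\end{remark}

\section{Closing remarks}
\label{sect:closing}

Our results give a necessary condition and a sufficient condition for realizability, but not a characterization. They do not decide the planar wedge-of-spheres problem of \cite{AFV}, or the conjectures made there about the affine projection. The exponents are also far from matching; in particular the constants $c(k)$ from Section~\ref{sect:partb} grow very quickly.

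\begin{problem}
Is $D(n,k)$ bounded by a polynomial in $n$ and $k$ jointly? Is it $O(nk)$?
\end{problem}

The same gap appears in Theorem~\ref{thmIV}. A bound $D(3,k)=O(k)$ would leave the next quantity between linear and quadratic.

\begin{problem}
What is the order of growth of $j(3,m)$?
\end{problem}

Finally, all the complexes constructed in Section~\ref{sect:universal} are suspensions, so they say nothing about products.

\begin{problem}
Do all cup products of two classes of degree at least two vanish in $\rips(X)$ for $X\subseteq\RR^3$? In particular, is either of $S^2\times S^2$ and $\mathbb{C}\mathrm{P}^2$ realizable in $\RR^3$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AAF}
M.~Adamaszek, H.~Adams and F.~Frick.
Metric reconstruction via optimal transport.
\emph{SIAM J. Appl. Algebra Geom.} 2:597--619, 2018.

\bibitem{AFV}
M.~Adamaszek, F.~Frick and A.~Vakili.
On homotopy types of Euclidean Rips complexes.
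\emph{Discrete Comput. Geom.} 58:526--542, 2017. arXiv:1602.04131.

\bibitem{ABV}
H.~Adams, J.~Bush and \v{Z}.~Virk.
The connectivity of Vietoris--Rips complexes of spheres.
\emph{J. Appl. Comput. Topol.} 9:15, 2025.

\bibitem{Barmak}
J.~A.~Barmak.
Star clusters in independence complexes of graphs.
\emph{Adv. Math.} 241:33--57, 2013.

\bibitem{Barthe}
F.~Barthe.
On a reverse form of the Brascamp--Lieb inequality.
\emph{Invent. Math.} 134:335--361, 1998.

\bibitem{Bjorner}
A.~Bj\"orner.
Topological methods.
In \emph{Handbook of Combinatorics}, vol.~2, pages 1819--1872. Elsevier, 1995.

\bibitem{BHHLT}
A.~Blondal, H.~Hatami, P.~Hatami, C.~Lalov and S.~Tretiak.
Sign-rank, index, and list replicability: connections and separations.
arXiv:2606.18236, 2026.

\bibitem{CSEG}
E.~W.~Chambers, V.~de~Silva, J.~Erickson and R.~Ghrist.
Vietoris--Rips complexes of planar point sets.
\emph{Discrete Comput. Geom.} 44:75--90, 2010.

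\bibitem{Forster}
J.~Forster.
A linear lower bound on the unbounded error probabilistic communication complexity.
\emph{J. Comput. System Sci.} 65:612--625, 2002.

\bibitem{FHV}
F.~Frick, K.~Hosseini and A.~Vasileuski.
A $\ZZ_2$-topological framework for sign-rank lower bounds.
arXiv:2604.01510, 2026.

\bibitem{Fulton}
W.~Fulton.
\emph{Introduction to Toric Varieties}.
Princeton University Press, 1993.

\bibitem{Goff}
M.~Goff.
Extremal Betti numbers of Vietoris--Rips complexes.
\emph{Discrete Comput. Geom.} 46:132--155, 2011.

\bibitem{Hatcher}
A.~Hatcher.
\emph{Algebraic Topology}.
Cambridge University Press, 2002.

\bibitem{Kahle}
M.~Kahle.
Topology of random clique complexes.
\emph{Discrete Math.} 309:1658--1671, 2009.

\bibitem{KLM}
D.~M.~Kane, S.~Lovett and S.~Moran.
Generalized comparison trees for point-location problems.
In \emph{Proc. ICALP}, 2018. arXiv:1804.08237.

\bibitem{KMM}
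K.~Kawamura, S.~Majhi and A.~Mitra.
The shadow of Vietoris--Rips complexes in limits.
arXiv:2601.01359, 2026.

\bibitem{Lefschetz}
S.~Lefschetz.
\emph{Topics in Topology}.
Princeton University Press, 1942.

\bibitem{MS}
D.~Marx and A.~Sidiropoulos.
The limited blessing of low dimensionality: when $1-1/d$ is the best possible exponent for $d$-dimensional geometric problems.
In \emph{Proc. SoCG}, pages 67--76, 2014.

\bibitem{Meshulam}
R.~Meshulam.
The clique complex and hypergraph matching.
\emph{Combinatorica} 21:89--94, 2001.

\bibitem{NR}
U.~Nagel and V.~Reiner.
Betti numbers of monomial ideals and shifted skew shapes.
\emph{Electron. J. Combin.} 16(2):R3, 2009.

\bibitem{SK}
V.~Sipani and R.~Kasilingam.
On the classification of planar-Rips complexes and their corresponding unit disk graphs.
arXiv:2406.01082, 2024.

\bibitem{YY}
A.~C.~Yao and F.~F.~Yao.
A general approach to $d$-dimensional geometric queries.
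In \emph{Proc. STOC}, pages 163--168, 1985.

\end{thebibliography}

\end{document}
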